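\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sm}{Sm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Principal torus bundles with exotic smoothings of the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farrell and Wu that exotic tori are the fibers of smooth bundles whose total spaces have finite abelian fundamental group. The bundles are obtained by changing the smooth structure on the fibers of a principal torus bundle. The argument needs neither algebraic $K$-theory nor the stable range for pseudoisotopies, and it applies to exotic tori of every dimension $n\geq 5$.
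\end{abstract}

\maketitle

\section{Introduction}

Recall that an exotic torus is a smooth manifold which is homeomorphic, but not diffeomorphic, to the standard torus $T=(S^1)^n$. In their work on singular Riemannian foliations, Galaz-Garcia and Radeschi \cite[Introduction]{GGR15} were led to the following question.

\begin{question}
Apart from products, do exotic tori occur as the leaves of singular Riemannian foliations? Do they occur on simply connected manifolds?
\end{question}

Farrell and Wu \cite[Theorem 1.2]{FW19} answered the first part. Given an exotic torus $\BT$ of dimension $n\geq 12$ and a simply connected closed smooth $4$-manifold $M$ with $H_2(M)\cong\BZ^n$, they found a smooth $\BT$-bundle over $M$ whose total space has finite abelian fundamental group. The purpose of this note is to give a simpler proof. At no extra cost it yields the following more general statement.

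\begin{thm}\label{main}
Suppose that $\BT$ is an exotic torus of dimension $n\geq 5$, and that $M$ is a simply connected closed smooth manifold, of any dimension, with $\operatorname{rank}H_2(M)\geq n$. Then for some integer $N\geq 1$ there is a smooth fiber bundle
$$\BT\hookrightarrow E\longrightarrow M$$
with $\pi_1(E)\cong(\BZ/N)^n$.
\end{thm}

The proof in \cite{FW19}, which is the only earlier one we know of, builds a map $M\to B\Diff(\BT)$ cell by cell. Besides Morlet's smoothing theorem, it depends on the rational homotopy groups of $\Diff(\BT)$, of $\Top(\BT)$ and of the diffeomorphism group of a disc. These come from algebraic $K$-theory through the work of Farrell and Hsiang \cite{FH78}, in the stable range of Igusa \cite{Ig88}.

We start instead with a principal $T$-bundle $E$, for which $\pi_1(E)$ is evident. The vertical tangent bundle of $E$ is trivial, so Morlet's theorem turns the problem into that of extending one map $T\to\Top(n)/O(n)$ from a fiber to $E$. Because $T$ has dimension $n$, this map factors through a space all of whose homotopy groups are finite. The obstructions to extending it then lie in finite groups, and they disappear when the Euler class of $E$ is replaced by a suitable multiple.

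\begin{rem}
Two ideas are taken from \cite{FW19}: the use of Morlet's theorem, and the removal of a torsion obstruction by precomposing with a map of degree $N$. The latter is done in \cite[Proposition 2.6]{FW19} on a wedge of $2$-spheres, by means of Hilton's theorem and Whitehead products. Here it is done on $(\CP^\infty)^n$, where homology suffices.
\end{rem}

There are exotic tori in all dimensions $n\geq 5$ \cite[Section 15A]{Wa70}, and the fibers of a smooth bundle of closed manifolds form a Riemannian foliation for a suitable metric \cite[Chapter 2]{GW09}. Taking for $M$ the connected sum of $n$ copies of $\CP^2$, we lower the bound $m\geq 16$ of \cite[Corollary 1.4]{FW19}.

\begin{cor}
In each dimension $m\geq 9$, some closed Riemannian manifold with finite abelian fundamental group carries a Riemannian foliation by exotic tori.
\end{cor}

Throughout, $n\geq 5$ and homology has integer coefficients.

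\section{Some results on smoothings and homotopy groups}

This section recalls two classical theorems and then proves the elementary facts about homotopy groups that go into the construction. Let $\Top(n)$ be the homeomorphism group of $\BR^n$, and let $Y$ be a CW model for $\Top(n)/O(n)$, the homotopy fiber of $BO(n)\to B\Top(n)$. Vector bundle structures on an $n$-dimensional microbundle over a complex $K$ correspond to lifts of its classifying map to $BO(n)$. So if the microbundle is trivialized, they correspond up to homotopy to maps $K\to Y$, compatibly with restriction to subcomplexes.

For a closed topological $n$-manifold $F$, write $\Sm(F)$ for the space of smooth structures on $F$, and $V(F)$ for the space of vector bundle structures on its tangent microbundle. The first theorem is Morlet's. It is proved in \cite{BL74} and \cite[Essay V]{KS77}; see \cite[Section 1.6]{WW01} for this formulation.

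\begin{thm}\label{morlet}
The forgetful map $\Sm(F)\to V(F)$, which takes a smooth structure to its tangent bundle, is a weak homotopy equivalence.
\end{thm}

The forgetful map is natural for families of homeomorphisms of $F$. Given a topological $F$-bundle $E$ over a finite complex, it therefore induces a fiberwise weak equivalence between the associated fibrations with fibers $\Sm(F)$ and $V(F)$, and hence a bijection on homotopy classes of sections. This is the usual bundle form of Theorem \ref{morlet}: \emph{every vector bundle structure on the vertical tangent microbundle of $E$ is homotopic to one that comes from a fiberwise smooth structure on $E$.}

The second theorem is due to Kirby--Siebenmann and Kervaire--Milnor.

\begin{thm}\label{finite}
The space $Y$ is simply connected, and $\pi_i(Y)$ is finite for $i\leq n$.
\end{thm}

In detail, $\pi_i(Y)\cong\pi_i(\Top/O)$ for $i\leq n$. The latter is trivial for $i=0,1,2,4$, is $\BZ/2$ for $i=3$, and is the group $\Theta_i$ of homotopy spheres for $i\geq 5$ \cite[Essay V, Section 5]{KS77}. These groups $\Theta_i$ are finite by \cite{KM63}.

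If $E\to M$ is a principal $T$-bundle with a base point $e_0\in E$, we regard $T$ as a fiber of $E$ by means of $t\mapsto e_0t$.

\begin{cor}\label{extend}
For each exotic $n$-torus $\BT$ there is a map $a\colon T\to Y$ with the following property. Let $E\to M$ be a principal $T$-bundle over a connected closed smooth manifold, and suppose that some map $E\to Y$ restricts on $T$ to a map homotopic to $a$. Then $E\to M$ is isomorphic, as a topological fiber bundle, to a smooth bundle with fiber $\BT$.
\end{cor}

\begin{proof}
The vertical tangent microbundle of a principal $T$-bundle $E\to M$ is the germ of $E\times_ME$ along the diagonal. Fix a chart of $T$ at the identity. Then the homeomorphism
$$E\times T\longrightarrow E\times_ME,\qquad (e,t)\longmapsto(e,et)$$
trivializes this microbundle. On the fiber $T$ it restricts to the standard trivialization of the tangent microbundle of $T$, whatever $E$ is.

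A homeomorphism $T\to\BT$ gives a point $\sigma\in\Sm(T)$. Let $a\colon T\to Y$ be the map that corresponds, under the standard trivialization, to the image of $\sigma$ in $V(T)$.

A map $E\to Y$ as in the statement now gives a vector bundle structure on the vertical tangent microbundle. By the bundle form of Theorem \ref{morlet}, up to homotopy it comes from a fiberwise smooth structure on $E$. The resulting smooth structure on the fiber $T$ has the same image as $\sigma$ in $\pi_0V(T)$. By Theorem \ref{morlet} it lies in the component of $\sigma$, so this fiber is diffeomorphic to $\BT$. As $M$ is connected, $E$ has become a bundle with structure group $\Diff(\BT)$. Over a smooth manifold, every such bundle is isomorphic to a smooth one.
\end{proof}

Theorem \ref{finite} says nothing about $\pi_i(Y)$ for $i>n$. The next lemma makes those groups irrelevant. The space $X$ in it is a stage of the Eckmann--Hilton homology decomposition of $Y$ (compare \cite[Section 4.H]{Ha02}).

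\begin{lem}\label{factor}
Every map $a\colon T\to Y$ is homotopic to a composition
$$T\xrightarrow{\ b\ }X\xrightarrow{\ j\ }Y$$
in which $X$ is a simply connected CW complex and $\pi_i(X)$ is finite for all $i$.
\end{lem}

\begin{proof}
Let $Y^n$ be the $n$-skeleton of $Y$. The kernel of the surjection $H_n(Y^n)\to H_n(Y)$ is free abelian, because $H_n(Y^n)$ is. This kernel is the image of $H_{n+1}(Y,Y^n)$, which is isomorphic to $\pi_{n+1}(Y,Y^n)$ by the Hurewicz theorem. So it has a basis represented by maps $S^n\to Y^n$ which are null-homotopic in $Y$. Attach $(n+1)$-cells to $Y^n$ along these maps, and call the result $X$. Then $X$ is simply connected, the inclusion $Y^n\subset Y$ extends to a map $j\colon X\to Y$, and
$$H_i(X)\cong\begin{cases}H_i(Y)& i\leq n;\\ 0& i>n.\end{cases}$$
Since $\dim T=n$, cellular approximation deforms $a$ to a map $b\colon T\to Y^n\subset X$.

By a theorem of Serre \cite{Se53}, a simply connected space has finite homotopy groups in degrees $1,\dots,r$ if and only if it has finite homology groups in those degrees. Applied to $Y$, together with Theorem \ref{finite}, this shows that $H_i(X)$ is finite for all $i\geq1$. Applied to $X$, it then shows that every $\pi_i(X)$ is finite.
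\end{proof}

\begin{lem}\label{mapping}
Let $X$ be as in Lemma \ref{factor} and let $K$ be a finite CW complex. Then $\pi_i(\Map(K,X),f)$ is finite for all $i\geq1$ and all $f\colon K\to X$.
\end{lem}

\begin{proof}
This is the standard induction on cells, starting from $K=\emptyset$. If $K$ is obtained from $L$ by attaching a $d$-cell, then restriction $\Map(K,X)\to\Map(L,X)$ is a fibration whose fiber through $f$ is homotopy equivalent to $\Omega^dX$. Hence there is an exact sequence
$$\pi_{i+d}(X)\longrightarrow\pi_i(\Map(K,X),f)\longrightarrow\pi_i(\Map(L,X),f|_L),$$
and its outer terms are finite.
\end{proof}

Now let $B=(\CP^\infty)^n$, the classifying space of $T$. Its usual cell structure has cells in even dimensions only. Write $B_k$ for the $2k$-skeleton, so that $B_0$ is the base point $*$. For $N\geq1$, let $\mu_N\colon B\to B$ be given on each factor by the familiar power map
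$$[z_0:z_1:\cdots]\longmapsto[z_0^N:z_1^N:\cdots].$$
These maps preserve each $B_k$, and $\mu_N\circ\mu_m=\mu_{Nm}$. The map $\mu_N$ is multiplication by $N$ on $H^2(B)$, which generates the polynomial ring $H^*(B)$. It is therefore multiplication by $N^k$ on $H^{2k}(B)$ and on $H_{2k}(B)$.

\begin{prop}\label{lift}
Let $q\colon Z\to B$ be a fiber bundle and $z$ a point of $W=q^{-1}(*)$. Suppose that $\pi_i(W,z)$ is finite for all $i\geq1$. Then for every $k\geq0$ there are an integer $N\geq1$ and a map $s\colon B_k\to Z$ such that $s(*)=z$ and $q\circ s=\mu_N|_{B_k}$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Suppose that $s\colon B_{k-1}\to Z$ is a based lift of $\mu_N$. Write $\pi_*(B,Z)$ for the relative homotopy groups of the map $q$. The pair $(\mu_N,s)$ induces the obstruction homomorphism
$$\omega\colon\pi_{2k}(B_k,B_{k-1})\longrightarrow\pi_{2k}(B,Z)\cong\pi_{2k-1}(W,z),$$
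and the lift $s$ extends over a $2k$-cell exactly when $\omega$ is trivial on the class of that cell. The space $B_{k-1}$ is simply connected and the pair $(B_k,B_{k-1})$ is $(2k-1)$-connected. So the Hurewicz theorem gives natural isomorphisms
$$\pi_{2k}(B_k,B_{k-1})\cong H_{2k}(B_k,B_{k-1})\cong H_{2k}(B).$$

Let $m$ be the order of the group $\pi_{2k-1}(W,z)$, which we write multiplicatively since it may be nonabelian when $k=1$. Then $s\circ\mu_m$ is a based lift of $\mu_{Nm}$ over $B_{k-1}$. Its obstruction homomorphism is $\omega\circ(\mu_m)_*$, which sends $x$ to $\omega(m^kx)=\omega(x)^{m^k}=1$. Hence $s\circ\mu_m$ extends to a lift of $\mu_{Nm}$ over $B_k$.
\end{proof}

\section{Proof of the main theorem}

Let $\BT$ and $M$ be as in Theorem \ref{main}. Take the map $a\colon T\to Y$ given by Corollary \ref{extend}, and write $a\simeq j\circ b$ with $b\colon T\to X$ as in Lemma \ref{factor}.

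Let $U\to B$ be the universal principal $T$-bundle. Denote its fiber over $y\in B$ by $U_y$, and identify $U_*$ with $T$ by choosing a point in it. The group $T$ acts on $\Map(T,X)$ by translation in the source, and we form the associated bundle
$$q\colon Z=U\times_T\Map(T,X)\longrightarrow B.$$
Its fiber over $y$ is $\Map(U_y,X)$; in particular $b$ is a point of the fiber over $*$. Fix $k$ with $2k\geq\dim M$. By Lemma \ref{mapping} and Proposition \ref{lift}, there are $N\geq1$ and $s\colon B_k\to Z$ with $s(*)=b$ and $q\circ s=\mu_N|_{B_k}$.

Since $\pi_2(M)\cong H_2(M)$ has rank at least $n$, it surjects onto $\BZ^n$. As $M$ is simply connected and $B$ is a $K(\BZ^n,2)$, this surjection is induced by a map $c\colon M\to B$. By cellular approximation we may assume that $c(M)\subset B_k$ and that $c(x_0)=*$ for a base point $x_0\in M$. Define $E$ to be the principal $T$-bundle over $M$ classified by $\mu_N\circ c$, that is,
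$$E=\{(x,u)\in M\times U \mid u\in U_{\mu_N(c(x))}\}.$$

For each $x\in M$, the point $s(c(x))\in Z$ is a map $U_{\mu_N(c(x))}\to X$. Evaluation thus defines a map
$$E\longrightarrow Y,\qquad (x,u)\longmapsto j\big(s(c(x))(u)\big),$$
which is continuous because $T$ is compact. On the fiber over $x_0$ it equals $j\circ b\simeq a$. By Corollary \ref{extend}, $E\to M$ is isomorphic as a topological bundle to a smooth bundle with fiber $\BT$.

It remains to compute $\pi_1(E)$. As $M$ is simply connected, this group is the cokernel of the boundary map $\partial\colon\pi_2(M)\to\pi_1(T)$. By naturality, $\partial$ is the composition
$$\pi_2(M)\xrightarrow{\ c_*\ }\pi_2(B)\xrightarrow{\ (\mu_N)_*\ }\pi_2(B)\longrightarrow\pi_1(T)=\BZ^n.$$
The first map is onto, the second is multiplication by $N$, and the third is an isomorphism because $U$ is contractible. Therefore $\pi_1(E)\cong(\BZ/N)^n$. \qed

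\end{document}
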